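\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{microtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\problem}[1]{\begin{center}\begin{minipage}{0.95\linewidth}#1\end{minipage}\end{center}}
\newcommand{\head}[1]{\vspace{3mm}\noindent{\bf #1}}
\newcommand{\mm}[1]{\langle #1\rangle}
\def\eps{\epsilon}
\def\real{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\avg{\mathbf{E}}
\def\cP{\mathcal{P}}
\def\cC{\mathcal{C}}
\def\tO{\tilde{O}}

\title{Nearly Tight Space-Query Tradeoffs in Range Subgraph Counting\\
from the Curse of Dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In {\em range subgraph counting}, a query asks for the number of occurrences of a fixed pattern among the vertices whose attributes lie in an interval. The known space-query tradeoff for wedges (2-paths) was proved optimal under the strong set disjointness conjecture, which has since been refuted. This paper gives a new, nearly tight tradeoff for the edge-weighted problem. For graphs with $m$ edges and structures of $O(m^{2-\eps})$ space, the best query time for wedges is $m^{\delta}$ with $\delta=\eps^{2}$, up to factors of $\log(1/\eps)$. The same holds for weighted set intersection.

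The lower bound applies to every connected pattern that is not a clique, in a model that contains the real RAM with unlimited preprocessing. It is conditional on a coarse assumption, the curse of dimensionality for partial match. Its core is an amplification theorem: an arbitrarily small polynomial saving over quadratic space, at subpolynomial query time, would reduce the space of partial match on $N$ points in dimension $c\log N$ from $N^{O(c)}$ to $N^{O(\log c)}$. It would also yield an optimal exponent for rectangular matrix multiplication. We further show that some hardness of partial match is necessary: a near-linear-space counting structure for subsets of the Boolean cube, with subpolynomial query time, would solve set disjointness in truly subquadratic space with an arbitrarily small query exponent.
\end{abstract}

\section{Introduction} \label{sec:intro}

Let $G=(V,E)$ be an undirected graph and let $Q$ be a connected pattern of constant size. An {\em occurrence} of $Q$ is a subgraph of $G$ isomorphic to $Q$. Deng, Lu, and Tao \cite{dlt23} asked how to index $G$ so that occurrences can be counted quickly after the vertices have been filtered by a range predicate.

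\problem{{\bf Range Subgraph Counting.} Every vertex of $G$ has a real attribute. For an interval $q$, let $G_q$ be the subgraph induced by the vertices with attributes in $q$. A query specifies $q$ and returns the number of occurrences of $Q$ in $G_q$. In the {\em weighted} version, edges have real weights, an occurrence weighs the product of its edge weights, and a query returns the total weight of the occurrences in $G_q$.}

\noindent We will tie the complexity of this problem, in both directions, to a much older one.

\problem{{\bf Partial Match.} The data is a set of $N$ points in $\{0,1\}^d$. A query is a string in $\{0,1,*\}^d$ and asks whether some point agrees with it at all positions other than the stars. In the {\em counting} version, it asks how many points do.}

\head{Notation.} Put $m=|E|$. Isolated vertices are discarded, so $|V|\le 2m$. Logarithms are binary, $[k]=\{1,\dots,k\}$, and $\tO(\cdot)$ hides polylogarithmic factors. For constants $\eps\in(0,1/2]$ and $\delta>0$, an {\em $(\eps,\delta)$-structure} is one with $O(m^{2-\eps})$ space and $O(m^\delta)$ query time. We write $\omega(1,1,K)$ for the exponent of multiplying an $n\times n$ matrix by an $n\times n^K$ matrix.

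\subsection{Motivation}

{\bf A Tradeoff Without a Lower Bound.} It was shown in \cite{dlt23} that $\tO(1)$ query time is possible with $O(m)$ space if $Q$ is a clique, and with $O(m^2)$ space for any $Q$. For the wedge, query time $\tO(\lambda)$ is possible with $\tO(m^2/\lambda^2)$ space, which corresponds to $\delta=\eps/2$. The last two bounds were proved nearly optimal under the strong set disjointness conjecture \cite{gklp17}. Following the work of Alman and Vassilevska Williams on thin matrix products \cite{av26}, that conjecture is known to be false (see Section~\ref{sec:related}). Two questions are therefore open again. What is the right dependence of $\delta$ on $\eps$? Could a fixed $\eps>0$ even be compatible with subpolynomial query time?

\head{Coarse Assumptions.} One could respond by conjecturing a new tradeoff for set disjointness, but that would amount to assuming the answer. It is more informative to derive the tradeoff from a statement that specifies no exponents. Partial match is widely believed to suffer from the {\em curse of dimensionality}: either the space is exponential in $d$ or the query time is polynomial in $N$ \cite{mnsw98,bor99,p11}. We use the following formulation of this belief.

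\begin{conjecture} \label{conj}
There is an $\eta>0$ such that, for every sufficiently large constant $c$, no word-RAM structure for partial match in dimension $\lfloor c\log N\rfloor$ has $O(N^{\eta c})$ space and $O(N^\eta)$ query time.
\end{conjecture}

\noindent Tabulating all answers takes $N^{O(c)}$ space, and scanning the points takes $\tO(N)$ time. Because $\eta$ may be arbitrarily small, the conjecture would survive an improvement of both exponents by any fixed factor.

\subsection{Our Contributions}

Our lower bounds are for the weighted problem in the following model. Table~\ref{tab} lists the results.

\problem{{\bf Smooth Structures.} For each graph $G$ with attributes, the structure consists of $S$ {\em cells}. A cell stores a real-valued function of the edge weights that is continuously differentiable on an open dense subset of $\real^E$. The query algorithm is deterministic, knows $G$ and $q$ but not the weights, and adaptively reads at most $T$ cells. The space is $S$, the query time is $T$, and all computation is free.}

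\noindent A real RAM with arithmetic and comparisons computes piecewise rational functions, provided that its running time is bounded for each $G$. Every such structure is therefore smooth, however long its preprocessing takes. The weighted versions of the counting structures in \cite{dlt23,av26} are smooth. What the model excludes is manipulating the bits of the weights.

\begin{table}[t]
\centering\small
\begin{tabular}{c|c|c|c}
{\bf Pattern} & {\bf Space} & {\bf Query} & {\bf Remark}\\ \hline\hline
clique & $O(m)$ & $\tO(1)$ & \cite{dlt23}\\ \hline
wedge & $\tO(m^{2-\eps})$ & $\tO(m^{\eps/2})$ & \cite{dlt23}\\ \hline\hline
non-clique & $O(m^{2-\eps})$ & $m^{\Omega(\eps^2/\log(1/\eps))}$ & smooth; under Conjecture~\ref{conj}\\ \hline
non-clique & $O(m^{2-\eps})$ & $m^{\Omega_\eps(1)}$ & smooth; if $\omega(1,1,K)>K+1$ for all $K\ge1$\\ \hline
wedge & $O(m^{2-\eps})$ & $m^{O(\eps^2\log^2(1/\eps))}$ & unconditional\\ \hline
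wedge & $m^{2-\Omega(1)}$ & $O(m^\delta)$, any $\delta>0$ & if partial match counting is easy
\end{tabular}
\caption{Earlier results (first two rows), our lower bounds, and our upper bounds}
\label{tab}
\end{table}

\subsubsection{Lower Bounds}

Our main result is the following unconditional reduction.

\begin{theorem} \label{thm:main}
Let $Q$ be a connected pattern that is not a clique. Suppose that weighted range counting of $Q$ has a smooth $(\eps,\delta)$-structure. Then, for every constant $c\ge1$, partial match in dimension $\lfloor c\log N\rfloor$ has a word-RAM structure with
\[
O\big(N^{5\log(6c)/\eps}\big)\ \text{space}\qquad\text{and}\qquad O\big(N^{17c\delta/\eps}\big)\ \text{query time}.
\]
\end{theorem}

The exponent of the space is logarithmic in $c$. For comparison, the direct reduction from partial match to set disjointness cuts the query string into two halves and creates one set for each possible half. It gives space $3^{(1-\eps/2)d}N^{O(1)}$, whose exponent is still linear in $c$. Theorem~\ref{thm:main} uses the same small saving over and over. This is what allows a coarse assumption to give a precise conclusion.

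\begin{theorem} \label{thm:lb}
Assume Conjecture~\ref{conj}. For every connected non-clique $Q$, a smooth $(\eps,\delta)$-structure for weighted range counting of $Q$ must have $\delta=\Omega(\eps^2/\log(1/\eps))$.
\end{theorem}

Together with the upper bounds of \cite{dlt23}, this is a dichotomy. At polylogarithmic (or just $m^{o(1)}$) query time, the space exponent of smooth structures is $1$ for cliques and $2$ for every other connected pattern. The dichotomy also follows from a second, unrelated assumption.

\begin{theorem} \label{thm:omega}
Let $Q$ be a connected non-clique and fix $\eps$. If weighted range counting of $Q$ has a smooth $(\eps,\delta)$-structure for every $\delta>0$, then $\omega(1,1,K)=K+1$ for $K=\lceil 8/\eps\rceil$.
\end{theorem}

The conclusion says that these matrices can be multiplied in time almost linear in their size. It is known that $\omega(1,1,K)-K$ tends to $1$ \cite{lr83}, but to our knowledge equality is not known for any $K\ge1$.

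\subsubsection{Upper Bounds}

For wedges, Theorem~\ref{thm:lb} is tight up to factors of $\log(1/\eps)$.

\begin{theorem} \label{thm:ub}
For every $\eps\in(0,1/2]$, range wedge counting has an $(\eps,\delta)$-structure with $\delta=O(\eps^2\log^2(1/\eps))$. This holds on the word RAM for the unweighted problem, and with a smooth structure for the weighted one.
\end{theorem}

The hidden constant is large, so the theorem is of interest for small $\eps$. Our last result shows that a lower bound for wedges cannot avoid the hardness of partial match.

\begin{theorem} \label{thm:converse}
There are absolute constants $\gamma,\eps>0$ with the following property. Suppose that, for every $\eta>0$, partial match counting on arbitrary subsets of $\{0,1\}^d$ has a word-RAM structure with $O(2^{(1+\gamma)d})$ space and $O(2^{\eta d})$ query time. Then range wedge counting has a word-RAM $(\eps,\delta)$-structure for every $\delta>0$.
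\end{theorem}

\head{Set Intersection.} All these statements carry over to the problem of storing weighted sets of total size $m$ and returning the inner product of two of them (with unit weights, the size of their intersection). The upper bounds transfer by the reduction to wedges in \cite[Section 3.1]{dlt23}. The lower bounds transfer because the proof of Lemma~\ref{lmm:copies} uses the graph only to obtain inner products. In particular, Theorem~\ref{thm:converse} derives a polynomial lower bound for partial match counting from the hardness of set disjointness.

\head{What Remains Open.} Our lower bounds are conditional, and they need real weights and smoothness. They do not settle Boolean set disjointness on the word RAM. There is also a gap between the hardness of partial match that suffices (Conjecture~\ref{conj}) and the hardness that is necessary (Theorem~\ref{thm:converse}).

\subsection{Related Work} \label{sec:related}

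Space lower bounds based on set intersection were developed in \cite{pr14,gklp17}. Alman and Vassilevska Williams \cite{av26}, starting from an identity of Sch\"onhage \cite{s81}, showed how to preprocess an $n\times D$ and a $D\times n$ matrix, $D\le n^{1/18}$, in $O(n^2/D^{0.063})$ time so that any entry of the product can be found in $O(D^{0.437})$ time. Karingula and Lovett \cite{kl26} recast the method as a rule in which each output is a sum of {\em shared} products minus a {\em private} one. Tomar refuted the strong set disjointness conjecture for a range of small polynomial query times (see \cite[Section 1.2]{s26}), and Smith \cite{s26} refuted its reporting counterpart.

Lemma~\ref{lmm:rule} below is a variant of the rule of \cite{s81,av26,kl26}. As in \cite{s26}, it uses a family of coordinate sets with small overlaps. Theorem~\ref{thm:ub} is obtained by tuning this known approach, and its purpose is to show that Theorem~\ref{thm:lb} is nearly tight. The new arguments are the amplification in Section~\ref{sec:lb} and the merging of subproblems in Section~\ref{sec:converse}.

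For partial match, P\u{a}tra\c{s}cu \cite{p11} proved a $2^{\Omega(d)}$ space bound at constant query time. See \cite{cip02,ggks26} for upper bounds and further references. Unconditional polynomial lower bounds for set disjointness are known for succinct systematic structures \cite{ghl+26}. For general structures, even linear ones, explicit polynomial lower bounds would yield rigid matrices \cite{dgw19}.

Several of our tools have classical sources. Differentiating a smooth protocol goes back to Abelson \cite{a80}. Saving work on many copies of one problem is Uhlig's mass production \cite{u74}. Reusing an auxiliary register is reminiscent of catalytic computation \cite{bck+14}, and absorbing a fixed overhead in a tensor power is standard in the theory of matrix multiplication \cite{s81,s88}. The reduction from partial match to polynomial evaluation uses Razborov's probabilistic polynomials \cite{r87}, in the manner of Abboud, Williams, and Yu \cite{awy15}.

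\section{Preliminaries} \label{sec:pre}

{\bf Sparse Factorizations.} An {\em $(S,T)$-factorization} of a real matrix $U$ is an equation $U=AB$ in which $B$ has at most $S$ rows and every row of $A$ has at most $T$ nonzero entries. This is a linear data structure \cite{dgw19}: after storing $Bx$, one gets any coordinate of $Ux$ from $T$ cells. We write $\otimes$ for the Kronecker product and $I_n$ for the identity matrix. The following facts are immediate.
\begin{itemize}
\item[(F1)] A matrix with $N$ rows has an $(N,1)$-factorization.
\item[(F2)] From an $(S,T)$-factorization of $U$ and an $(S',T')$-factorization of $U'$, we get an $(SS',TT')$-factorization of $U\otimes U'$. If the shapes agree, we also get an $(S+S',T+T')$-factorization of $U+U'$.
\item[(F3)] If $U$ has an $(S,T)$-factorization and $L$ has at most $r$ nonzero entries per row, then $LUR$ has an $(S,rT)$-factorization for every $R$. In particular, taking submatrices and permuting or scaling rows and columns cost nothing.
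\end{itemize}

\head{From Wedges to Thin Matrix Products.} Both of our upper bounds start with the next reduction.

\begin{lemma} \label{lmm:wedge}
For any $\lambda\ge1$, there are a $2m\times D$ matrix $X$ and a $D\times 2m$ matrix $Y$, with $D\le6\lambda$, and a structure of $O(m+m^2/\lambda)$ space that reduces a wedge query, in $\tO(1)$ time, to finding one entry of $XY$. The cells and the matrix entries are polynomials in the weights. In the unweighted case, $X$ and $Y$ are integral and the requested entry lies in $[0,m^2]$.
\end{lemma}

\begin{proof}
Number the vertices in order of attribute. By binary search, a query becomes a range $[i,j]$ of vertex numbers. The vertices of degree at most $m/\lambda$ are the centers of at most $m^2/\lambda$ wedges. Represent each such wedge by the weighted point (smallest vertex, largest vertex), and store the points in a linear-space range sum structure \cite{c88}.

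Fewer than $2\lambda$ centers remain. For such a center $v$, let $P_v(j)$ be the sum of the weights of the edges from $v$ to $[j]$, and let $R_v(j)$ be the sum of their squares. The wedges centered at $v$ contribute
\[
\mathbf 1[i\le v]\cdot\mathbf 1[v\le j]\cdot\left(\frac{P_v(j)^2-R_v(j)}{2}+\frac{P_v(i-1)^2+R_v(i-1)}{2}-P_v(i-1)P_v(j)\right).
\]
This is a sum of three terms, each a function of $i$ times a function of $j$. Each term supplies one column of $X$ and one row of $Y$.
\end{proof}

\section{Non-Cliques: Lower Bounds} \label{sec:lb}

This section proves Theorems~\ref{thm:main} and \ref{thm:lb}. Throughout, $Q$ is a connected non-clique that has a smooth $(\eps,\delta)$-structure, and
\[
\alpha=\eps/4 .
\]
We first extract a factorization of many copies of an {\em arbitrary} thin matrix. We then remove the copies and iterate. Finally, we apply the result to polynomial evaluation.

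\subsection{From Smooth Structures to Factorizations}

\begin{lemma} \label{lmm:jacobian}
Fix a graph, a finite set of queries, and a smooth structure with $S$ cells and query time $T$. Let $f_q(x)$ be the answer to query $q$ under the weights $x\in\real^E$. For all $x$ in an open dense set, the Jacobian matrix $(\partial f_q/\partial x_e)_{q,e}$ at $x$ has an $(S,T)$-factorization.
\end{lemma}

\begin{proof}
For a set $J$ of cells, let $y_J(x)$ be the vector of their contents. The rank of a continuous matrix function is locally constant on an open dense set. There are finitely many $J$. Hence there is an open dense set on which every $y_J$ is continuously differentiable with a Jacobian of locally constant rank. Take $x$ in this set, and let $J$ be the set of cells read by query $q$ when the weights are $x$.

By the constant rank theorem, every vector in the kernel of the Jacobian of $y_J$ at $x$ is tangent to a curve through $x$ along which $y_J$ is constant. Along this curve, the query algorithm reads the same cells and sees the same values. It therefore gives the same answer, so the polynomial $f_q$ is constant on the curve. Thus the gradient of $f_q$ at $x$ is orthogonal to the kernel, which means that it is a linear combination of the gradients of the $|J|\le T$ cells. Take the gradients of all $S$ cells as the rows of $B$.
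\end{proof}

\begin{lemma} \label{lmm:copies}
For all sufficiently large $n$, all $D\le n^\alpha$, and all $U\in\real^{n\times D}$, the matrix $U\otimes I_n$ has an $(n\lfloor n^{1-\alpha}\rfloor,\,n^{2\delta})$-factorization.
\end{lemma}

\begin{proof}
As $Q$ is connected and not a clique, it has non-adjacent vertices $u,v$ with a common neighbor $w$. Form $G$ from $Q$ by replacing $u$, $v$, and $w$ with copies $u_1,\dots,u_n$, $v_1,\dots,v_n$, and $w_1,\dots,w_D$. The {\em color} of a vertex of $G$ is the vertex of $Q$ that it came from, and two vertices are adjacent exactly when their colors are. The graph has $O(n^{1+\alpha})$ edges. Give $u_i$ the attribute $-i$, give $v_j$ the attribute $j$, and give all other vertices attributes in $(-1/2,1/2)$.

Call an occurrence {\em colorful} if it uses every color. Any choice of one vertex per color induces a copy of $Q$. So the colorful occurrences correspond to the triples $(u_i,v_j,w_k)$. For $0\le i,j\le n$, let $F_{ij}$ be their total weight in the range $[-i-1/2,\,j+1/2]$. For each set of colors, build the assumed structure on the subgraph induced by those colors. By inclusion-exclusion, $F_{ij}$ is a signed sum of $O(1)$ answers from these $O(1)$ structures. So is
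\[
M_{ij}=F_{ij}-F_{i-1,j}-F_{i,j-1}+F_{i-1,j-1}=\mu\,\rho_i\,\sigma_j\sum_{k=1}^D\tau_k\,x_{ik}\,y_{kj}\qquad(i,j\in[n]).
\]
Here $x_{ik}$ and $y_{kj}$ are the weights of the edges $\{u_i,w_k\}$ and $\{w_k,v_j\}$, and $\mu,\rho_i,\sigma_j,\tau_k$ are products of other weights. No factor depends on both $i$ and $j$, because $u$ and $v$ are not adjacent.

By Lemma~\ref{lmm:jacobian}, (F2), and (F3), there is an open dense set of weight vectors at which the matrix
\[
\frac{\partial M_{ij}}{\partial y_{kj'}}=\mathbf 1[j=j']\cdot\mu\rho_i\sigma_j\cdot x_{ik}\cdot\tau_k
\]
has an $(S,T)$-factorization with $S=O(n^{(1+\alpha)(2-4\alpha)})=O(n^{2-2\alpha})$ and $T=O(n^{(1+\alpha)\delta})$. We may require all weights to be nonzero. Up to scaling rows and columns, the matrix is then $X\otimes I_n$, where $X=(x_{ik})$. Hence $X\otimes I_n$ has an $(S,T)$-factorization for all $X$ in an open dense set $\mathcal O\subseteq\real^{n\times D}$.

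For any $U$, the open dense sets $\mathcal O$ and $U-\mathcal O$ intersect, so $U$ is a sum of two members of $\mathcal O$. By (F2), $U\otimes I_n$ has a $(2S,2T)$-factorization. For large $n$ this is within the stated bounds.
\end{proof}

\subsection{Amplification}

Lemma~\ref{lmm:copies} saves a factor $n^\alpha$ per copy of $U$, but it needs $n$ copies. We cannot simply apply it again to the right factor $B$, because the copies have multiplied the number of columns by $n$ and $B$ is no longer thin. The key observation is that, in a Kronecker power, one set of copies serves all the factors.

\begin{lemma} \label{lmm:catalyst}
Let $S$ be a positive integer. If $U\otimes I_n$ has an $(Sn,T)$-factorization, then $U^{\otimes k}\otimes I_n$ has an $(S^kn,T^k)$-factorization for every $k\ge1$. So does its submatrix $U^{\otimes k}$.
\end{lemma}

\begin{proof}
Let $U\otimes I_n=AB$, where $B$ is padded to exactly $Sn$ rows. We use induction on $k$. With $W=U^{\otimes(k-1)}$,
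\[
U^{\otimes k}\otimes I_n=W\otimes(AB)=(I\otimes A)\,(W\otimes I_{Sn})\,(I\otimes B).
\]
The middle matrix equals $(W\otimes I_n)\otimes I_S$. By induction, (F1), and (F2), it has an $(S^kn,T^{k-1})$-factorization. The left matrix has at most $T$ nonzero entries per row, so (F3) finishes the proof.
\end{proof}

Call a pair $(s,t)$ {\em attainable} for $U$ if, for every $\beta>0$, some power $U^{\otimes k}$ with $k\ge1$ has a $(2^{(s+\beta)k},2^{(t+\beta)k})$-factorization. By (F2), $k$ can always be replaced by a multiple.

\begin{lemma} \label{lmm:round}
Let $N\ge2$ be an integer. If $U$ has at most $N$ rows and at most $N^\alpha$ columns, then $((1-\alpha)\log N,\ 2\delta\log N)$ is attainable for $U$.
\end{lemma}

\begin{proof}
Pad $U$ to $N$ rows. Fix $j$ so large that Lemma~\ref{lmm:copies} applies to $U^{\otimes j}$ with $n=N^j$. By Lemma~\ref{lmm:catalyst}, $U^{\otimes jk}$ has an $(n^{(1-\alpha)k+1},n^{2\delta k})$-factorization. Let $k$ tend to infinity.
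\end{proof}

The copies have now disappeared, and the step can be repeated.

\begin{lemma}[Amplification] \label{lmm:amplify}
For every real $N\times D$ matrix $U$, the pair
$\big(\frac1\alpha\log D,\ \frac{2\delta}{\alpha}\log N\big)$ is attainable.
\end{lemma}

\begin{proof}
If $D=1$, then $U$ has a $(1,1)$-factorization. Let $D\ge2$. We claim that
\begin{equation} \label{eqn:step}
\text{if $(s,t)$ is attainable and $s\ge\tfrac1\alpha\log D$, then $\big((1-\alpha)s,\ t+2\delta s\big)$ is attainable.}
\end{equation}
Given $\beta>0$, take a $(2^{(s+\beta)k},2^{(t+\beta)k})$-factorization $U^{\otimes k}=AB$ with $k\ge1/\beta$. Put $N'=\lceil2^{(s+\beta)k}\rceil$, so that $\log N'\le(s+2\beta)k$. The matrix $B$ has at most $N'$ rows and has $D^k\le(N')^\alpha$ columns. By Lemma~\ref{lmm:round}, some $B^{\otimes k'}$ has an $(S',T')$-factorization with
\[
\log S'\le\big((1-\alpha)(s+2\beta)+\beta\big)kk',\qquad
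\log T'\le\big(2\delta(s+2\beta)+\beta\big)kk'.
\]
Since $U^{\otimes kk'}=A^{\otimes k'}B^{\otimes k'}$, (F3) gives an $(S',\,2^{(t+\beta)kk'}T')$-factorization of $U^{\otimes kk'}$. As $\beta$ was arbitrary, \eqref{eqn:step} follows.

Start from $(\log N,0)$, which is attainable by (F1), and apply \eqref{eqn:step} until the first coordinate is below $\frac1\alpha\log D$. This takes finitely many steps. The second coordinate is then at most $2\delta\sum_{i\ge0}(1-\alpha)^i\log N=\frac{2\delta}{\alpha}\log N$.
\end{proof}

The space in Lemma~\ref{lmm:amplify} is a fixed polynomial in the number of columns, regardless of the number of rows. Appendix~\ref{app:omega} derives Theorem~\ref{thm:omega} from this lemma.

\subsection{Proof of Theorems~\ref{thm:main} and \ref{thm:lb}}

\begin{lemma} \label{lmm:poly}
Fix $\beta>0$. Let $f$ be a multilinear polynomial of degree at most $k$ in $d$ variables, with coefficients in $\{0,1\}$, and put $M=\sum_{i\le k}\binom di$. On a RAM with $\Theta(d)$-bit words, $f$ can be stored in $O(2^{\beta d}M^{1/\alpha})$ space so that its integer value at any point of $\{0,1\}^d$ can be found in $O(2^{(2\delta/\alpha+\beta)d})$ time.
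\end{lemma}

\begin{proof}
Choose a constant $b$ with $2b+2\le2^{\beta b/2}$. We may assume $d=br$ for an integer $r$, since adding fewer than $b$ variables multiplies $M$ by at most $2^b$. Split the variables into $r$ blocks of size $b$. For $0\le j\le b$, let $U_j$ be the $2^b\times\binom bj$ matrix of the values of the degree-$j$ multilinear monomials on $\{0,1\}^b$.

By Lemma~\ref{lmm:amplify}, for each $j$ we can fix an exponent $e_j\ge1$ and a factorization of $U_j^{\otimes e_j}$ with parameters
\[
\Big(\big(2\tbinom bj^{1/\alpha}\big)^{e_j},\ \big(2\cdot2^{2\delta b/\alpha}\big)^{e_j}\Big).
\]
Once its zero pattern is fixed, such a factorization is a solution of a polynomial system with integer coefficients. By the Nullstellensatz, the system also has a solution in algebraic numbers. We may thus assume that these $b+1$ factorizations have entries in one number field. They do not depend on $d$, $k$, or $f$.

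The {\em profile} of a monomial is the vector $(k_1,\dots,k_r)$ of its degrees in the blocks. There are at most $(b+1)^r$ profiles. Consider the part of $f$ that has a given profile, and let $x$ be its coefficient vector. Its table of values is $(U_{k_1}\otimes\dots\otimes U_{k_r})x$. Gather the factors equal to $U_j$ into groups of $e_j$, and use (F1) on the $O(1)$ factors left over. Because $\prod_i\binom b{k_i}\le M$, we obtain from (F2) a factorization $AB$ with parameters
\[
\big(O(2^rM^{1/\alpha}),\ O(2^r2^{2\delta d/\alpha})\big).
\]
Store $Bx$ for every profile. A query generates the nonzero entries of one row of each $A$ from the fixed factorizations, multiplies them by the stored values, and adds up the results.

Every entry of $A$ or $B$ is a product of at most $r$ numbers from a fixed finite set. After clearing denominators, all values involved therefore have $O(d)$-bit integer coordinates in a fixed basis of the number field. So each cell takes $O(1)$ words, and each term takes $d^{O(1)}$ time. Summing over the profiles and using $(2b+2)^r\le2^{\beta d/2}$ gives the bounds.
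\end{proof}

\head{Proof of Theorem~\ref{thm:main}.} Let $d=\lfloor c\log N\rfloor$. Encode a query string by $2d$ bits $z_{i,0},z_{i,1}$, where $z_{i,a}=1$ if and only if the $i$-th symbol is $a$. A point $x$ matches the query if and only if the vector $\mu_x(z)=(z_{i,1-x_i})_{i\in[d]}$ is zero. Put $k=\lceil\log N\rceil+3$. Draw vectors $r_1,\dots,r_k\in\F_2^d$ and a bit $\rho_x$ for each data point, all uniformly and independently. Define over $\F_2$
\[
f(z)=\sum_x\rho_x\prod_{l=1}^k\big(1+r_l\cdot\mu_x(z)\big).
\]
The product equals $1$ if $x$ matches. Otherwise it equals $1$ with probability $2^{-k}\le1/(8N)$. Hence $f(z)=1$ with probability $1/2$ if some point matches, and with probability at most $1/8$ if none does. By a Chernoff bound and a union bound, there is a list of $O(d)$ such polynomials for which each of the $3^d$ queries has a match exactly when more than a quarter of the polynomials evaluate to $1$.

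Make each polynomial multilinear, regard its coefficients as integers in $\{0,1\}$, and store it by Lemma~\ref{lmm:poly}. A query evaluates all of them and reduces the values modulo $2$. There are $2d$ variables, and
\[
M\le(2ed/k)^k\le(6c)^k=O(N^{\log(6c)}).
\]
Recalling that $\alpha=\eps/4$, the space is $\tO(N^{4\log(6c)/\eps+2\beta c})$ and the query time is $\tO(N^{16c\delta/\eps+2\beta c})$. A sufficiently small $\beta$ gives the theorem. \qed

\head{Proof of Theorem~\ref{thm:lb}.} Take $\eta$ from Conjecture~\ref{conj} and put $c=(C/\eps)\log(1/\eps)$. If the constant $C$ is large enough, independently of $\eps$, then the conjecture applies to $c$ and $5\log(6c)/\eps\le\eta c$. The structure of Theorem~\ref{thm:main} must therefore have $17c\delta/\eps>\eta$. This means $\delta>\eta\eps^2/(17C\log(1/\eps))$. \qed

\section{Wedges: A Nearly Matching Upper Bound} \label{sec:ub}

This section proves Theorem~\ref{thm:ub}. The multiplication rule that we construct first is also used in Section~\ref{sec:converse}.

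\subsection{A Multiplication Rule}

Let $\Lambda=2^{16}$. Fix integers $h\ge1$ and $\kappa\ge24$, and a field $\F$ containing a primitive $(h+1)$-th root of unity $\zeta$. Define
\[
v=\Lambda h\kappa,\qquad\Gamma=\Z_{h+1}^v,\qquad L=2^{3h\kappa},\qquad g=(h+1)^{v-\kappa}.
\]
Let $\cP$ be the set of positions of an $Lg\times g$ matrix. Since $2\le h+1\le2^h$,
\begin{equation} \label{eqn:sizes}
2^{h\kappa}|\Gamma|^2\le|\cP|\le(h+1)^{3v}.
\end{equation}

\begin{lemma} \label{lmm:rule}
There are integers $D_0\le(h+1)^{2\kappa}$ and $D_1\le\frac12\,2^{-\kappa/4}D_0$, functions $\psi_1,\dots,\psi_{D_1}:\Gamma^2\to\F\setminus\{0\}$, and sets $C_p\subseteq\Gamma^2$ $(p\in\cP)$ of size $(h+1)^{2\kappa}$ with the following property. For $X\in\F^{Lg\times D_0}$ and $Y\in\F^{D_0\times g}$, there are functions $a,b:\Gamma^2\to\F$, linear in $X$ and in $Y$ respectively, such that for all $p\in\cP$
\begin{equation} \label{eqn:rule}
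(XY)_p=\avg_p[ab]-\sum_{k=1}^{D_1}\avg_p[a\psi_k^{-1}]\cdot\avg_p[b\psi_k],
\end{equation}
where $\avg_p$ denotes the average over $C_p$. If $h=1$, every $C_p$ is a subcube of $\{0,1\}^{2v}$.
\end{lemma}

\begin{proof}
{\em Subgroups.} Consider words over the alphabet $[\Lambda]$ with positions $(l,t)\in[\kappa]\times[h]$. The fraction of words that agree with a given word in more than $h\kappa/4$ positions is at most $2^{h\kappa}\Lambda^{-h\kappa/4}=1/L$. So we can greedily choose $L$ words, any two of which agree in at most $h\kappa/4$ positions. Below, $i$ and $j$ range over these words.

Index the coordinates of $\Gamma$ by $[\kappa]\times[h]\times[\Lambda]$. Let $u_{j,l}\in\Gamma$ be the indicator vector of $\{(l,t,j_{l,t}):t\in[h]\}$. The vectors $u_{j,1},\dots,u_{j,\kappa}$ generate a subgroup $H_j\cong\Z_{h+1}^\kappa$. Number its $g$ cosets, and let $[x]_j\in[g]$ be the number of the coset containing $x$. The rows of $X$ are indexed by pairs $(j,r)$ with $r\in[g]$. For a position $p=((i,r),r')$, define
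\[
C_p=\{(x,y)\in\Gamma^2:\ [x]_i=r,\ [y]_i=r'\}.
\]
When $h=1$, each $u_{j,l}$ is a unit vector and $C_p$ is a subcube.

{\em Characters.} For $\xi\in\Gamma$, let $\chi_\xi(x)=\zeta^{\xi\cdot x}$. The restriction of $\chi_\xi$ to $H_j$ is described by
\[
\pi_j(\xi)=(\xi\cdot u_{j,1},\dots,\xi\cdot u_{j,\kappa})\in\Z_{h+1}^\kappa=\{0,\dots,h\}^\kappa .
\]
Call $w\in\{0,\dots,h\}^\kappa$ {\em low} if its entries sum to at most $h\kappa/4$, and {\em high} otherwise. By Hoeffding's inequality, at most a fraction $\rho=e^{-\kappa/8}$ of the vectors are low. Let $D_0$ be the number of ordered pairs of high vectors and $D_1$ the number of ordered pairs of low vectors. For $\kappa\ge24$ we have $D_1/D_0\le(\rho/(1-\rho))^2\le\frac12\,2^{-\kappa/4}$.

Let $\xi_{j,w}$ be the indicator vector of $\{(l,t,j_{l,t}):l\in[\kappa],\ t\le w_l\}$. Then $\pi_j(\xi_{j,w})=w$. For $i\ne j$, the entries of $\pi_i(\xi_{j,w})$ count agreements between $i$ and $j$, so this vector is low. Let $\nu_w\in\Gamma$ have the value $w_l$ at every coordinate $(l,1,\cdot)$ and zero elsewhere. Then $\pi_i(\nu_w)=w$ for every $i$. Define
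\[
\phi_{j,w,w'}(x,y)=\chi_{\xi_{j,w}}(x)\,\chi_{\xi_{j,w'}}(y),\qquad
\psi_{w,w'}(x,y)=\chi_{\nu_w}(x)\,\chi_{\nu_{w'}}(y).
\]

{\em The identity.} Index the columns of $X$ and the rows of $Y$ by the pairs $(w,w')$ of high vectors, and put
\begin{align*}
a(x,y)&=\sum_j\ \sum_{w,w'\text{ high}}X\big[(j,[x]_j),(w,w')\big]\,\phi_{j,w,w'}(x,y),\\
b(x,y)&=\sum_j\ \sum_{w,w'\text{ high}}Y\big[(w,w'),[y]_j\big]\,\phi_{j,w,w'}(x,y)^{-1}.
\end{align*}
Fix $p=((i,r),r')$. On the coset $C_p$, the functions $\psi_{w,w'}$ are nonzero multiples of the distinct characters of $H_i\times H_i$, and all characters appear. Parseval's identity gives
\[
\avg_p[ab]=\sum_{w,w'}\avg_p[a\psi_{w,w'}^{-1}]\cdot\avg_p[b\psi_{w,w'}].
\]
In a summand of $a$ with $j\ne i$, the entry of $X$ does not depend on $y$. Averaging over $y$ shows that this summand contributes to the first factor only if $w'$ is low. Likewise, a summand of $b$ with $j\ne i$ contributes to the second factor only if $w$ is low. In the summands with $j=i$, the entries of $X$ and $Y$ are constant on $C_p$, so each such summand contributes only to its own pair $(w,w')$ of high vectors.

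Consequently, the product vanishes when exactly one of $w,w'$ is low. When both are high, the two factors are $\theta\,X[(i,r),(w,w')]$ and $\theta^{-1}Y[(w,w'),r']$, where $\theta$ is the constant value of $\phi_{i,w,w'}\psi_{w,w'}^{-1}$ on $C_p$. These products sum to $(XY)_p$. The $D_1$ pairs of low vectors give the sum in \eqref{eqn:rule}.
\end{proof}

Identity \eqref{eqn:rule} is bilinear, and in each product the factor from $X$ is on the left. It therefore remains valid when the entries of $X$ and $Y$ are matrix blocks.

\subsection{Proof of Theorem~\ref{thm:ub}}

If $\eps>1/(60\Lambda)$, we can take $\delta=1$ and answer each query by scanning the graph. Otherwise, let $h\ge1$ be the largest integer with $60\Lambda\eps h\log(h+1)\le1$, and let $\kappa=\lceil(\eps\log m)/h\rceil$. Then $h=\Theta(1/(\eps\log(1/\eps)))$, and $\kappa\ge24$ for large $m$.

Apply Lemma~\ref{lmm:wedge} with $\lambda=m^\eps$. It remains to provide access to the entries of $XY$, whose inner dimension is at most $6m^\eps\le6\cdot2^{h\kappa}$. For the weighted problem take $\F=\mathbb C$, storing each number in two cells. On the word RAM, take a prime field whose order exceeds $m^2$, is $O(m^2)$, and is $1$ modulo $h+1$. Put $t=5h$. By \eqref{eqn:sizes},
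\[
\log|\cP|^t\le15\Lambda h\log(h+1)\cdot h\kappa\le\tfrac14\log m+O(1).
\]
So we can pad the outer dimensions to multiples of $(Lg)^t$ and $g^t$ while keeping them $O(m)$.

\head{Structure.} Consider a product with inner dimension $\Delta$. If $\Delta\le D_0$, store its two factors. Otherwise, pad $\Delta$ to a multiple of $D_0$, cut the factors into $Lg\times D_0$ and $D_0\times g$ blocks, and apply \eqref{eqn:rule}.
\begin{itemize}
\item Store the block products $a(z)b(z)$ for all $z\in\Gamma^2$. By \eqref{eqn:sizes}, their total size is at most $2^{-h\kappa}\le m^{-\eps}$ times the size of the product.
\item For each $p\in\cP$, the sum over $k$ in \eqref{eqn:rule} is a single matrix product of inner dimension $D_1\lceil\Delta/D_0\rceil\le2^{-\kappa/4}\Delta$. Process it recursively.
\end{itemize}
The recursion has depth at most $t$, because $6\cdot2^{h\kappa}\cdot2^{-t\kappa/4}<1$. The products at any one depth have $O(m^2)$ entries altogether, so the stored block products take $O(m^{2-\eps})$ space. There are $O(m^{1/4})$ leaves, each of size $O(m^{1+\eps})$. They fit within the same bound, as do explicit lists of the sets $C_p$. Every cell is a polynomial in the weights, so the structure is smooth.

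\head{Query.} The requested entry lies in one block $p$. We obtain its entry of $\avg_p[ab]$ from $|C_p|$ stored numbers, and subtract the result of one recursive query. At a leaf we compute an inner product of length at most $D_0$. The total time is
\[
\tO\big((h+1)^{2\kappa}\big)=\tO\big(m^{2\eps\log(h+1)/h}\big),
\]
and the exponent is $O(\eps^2\log^2(1/\eps))$. \qed

\section{Wedges: A Reduction to Partial Match} \label{sec:converse}

We now prove Theorem~\ref{thm:converse}. Take $h=1$, so that $\F$ can be any field of characteristic other than $2$. Write $Z=\Gamma^2=\{0,1\}^{2\Lambda\kappa}$, and note that $|\cP|=2^\kappa|Z|$.

The average $\avg_p[ab]$ is a sum over a subcube, which partial match counting can supply. This alone does not suffice. The recursion of Section~\ref{sec:ub} saves a factor $2^\kappa$ and ends with inner products of length up to $D_0\approx4^\kappa$, so a polynomial saving would still force a polynomial query time. We will instead use a small $\kappa$ and collect the saving $s$ times. This requires recursing on both terms of \eqref{eqn:rule}, and we keep the number of subproblems under control by merging them.

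\subsection{Merging Subproblems}

Let $\cC$ be the space of all functions on $\cP$ of the form $p\mapsto\avg_p[f]$, where $f:Z\to\F$. Its tensor power $\cC^{\otimes s}$ consists of the functions
\begin{equation} \label{eqn:cube}
(p_1,\dots,p_s)\ \longmapsto\sum_{z\in C_{p_1}\times\dots\times C_{p_s}}f(z),\qquad f:Z^s\to\F .
\end{equation}

Fix $s\ge1$ and put $t=16\Lambda s$. Let $X$ be $n_1\times D$ and let $Y$ be $D\times n_2$, where $(Lg)^t$ divides $n_1$ and $g^t$ divides $n_2$. Cutting $XY$ into $Lg\times g$ blocks $t$ times, we can name each position as $(\vec p,i,j)$. Here $\vec p=(p_1,\dots,p_t)\in\cP^t$, and $(i,j)$ is a position inside the innermost block.

\begin{lemma} \label{lmm:merge}
If $D\le2^{\kappa s}$, then
\begin{equation} \label{eqn:merge}
(XY)[\vec p,i,j]=\sum_{k=1}^{tsD_0}x_k(\vec p,i)\,y_k(\vec p,j)+\sum_{\sigma\subseteq[t],\ |\sigma|=s}c_\sigma(\vec p,i,j).
\end{equation}
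The values $x_k(\vec p,i)$ are linear in $X$, and the values $y_k(\vec p,j)$ are linear in $Y$. Whenever $i$, $j$, and $(p_l)_{l\notin\sigma}$ are fixed, $c_\sigma$ belongs to $\cC^{\otimes s}$ as a function of $(p_l)_{l\in\sigma}$.
\end{lemma}

\begin{proof}
A {\em term} of {\em stage} $l$, {\em grade} $d$, and {\em width} $\Delta$ is a family of matrix pairs $(A_{\vec p},B_{\vec p})$ indexed by $\vec p\in\cP^l$. The matrix $A_{\vec p}$ is $(n_1/(Lg)^l)\times\Delta$ and linear in $X$, the matrix $B_{\vec p}$ is $\Delta\times(n_2/g^l)$ and linear in $Y$, and we require:
\begin{itemize}
\item[(T1)] each entry of $A_{\vec p}$, as a function of $\vec p$, is a sum of functions that each ignore at least $d$ of the $l$ coordinates;
\item[(T2)] each entry of $B_{\vec p}$, as a function of $\vec p$, belongs to $\cC^{\otimes l}$.
\end{itemize}
The {\em value} of the term is the $n_1\times n_2$ matrix whose block $\vec p$ is $A_{\vec p}B_{\vec p}$. The pair $(X,Y)$ is a term of stage $0$, grade $0$, and width $D$. Two terms of equal stage and grade can be {\em merged} by concatenating their matrices. This adds their values and their widths.

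{\em One step.} Take a term of stage $l<t$, grade $d<s$, and width $\Delta$. Set aside its last $\Delta\bmod D_0$ inner indices. Apply \eqref{eqn:rule} to the rest of each product $A_{\vec p}B_{\vec p}$, and call the resulting blocks $a_{\vec p}(z)$ and $b_{\vec p}(z)$. Their entries are linear combinations of the entries of $A_{\vec p}$ and $B_{\vec p}$, with coefficients independent of $\vec p$. So they inherit (T1) and (T2). Write $\mu_p(z)=\mathbf 1[z\in C_p]/|C_p|$, and note that $p\mapsto\mu_p(z)$ belongs to $\cC$. By \eqref{eqn:rule}, block $(\vec p,p)$ of the remaining value equals
\[
\sum_{z\in Z}a_{\vec p}(z)\cdot\big(\mu_p(z)\,b_{\vec p}(z)\big)\ +\ \sum_{k=1}^{D_1}\big(-\avg_p[a_{\vec p}\psi_k^{-1}]\big)\cdot\avg_p[b_{\vec p}\psi_k].
\]
In both sums, the entries of the right factors belong to $\cC^{\otimes(l+1)}$. In the first sum, the left factors ignore the new coordinate $p$. That sum is therefore a term of stage $l+1$, grade $d+1$, and width at most $|Z|\Delta$. In the second sum, the left factors are combinations of the $a_{\vec p}(z)$ with coefficients that depend only on $p$. That sum is a term of stage $l+1$, grade $d$, and width $D_1\lfloor\Delta/D_0\rfloor\le2^{-\kappa/4}\Delta$.

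{\em The process.} At each stage, apply the step to all terms, retire the new terms of grade $s$, and merge the other new terms of equal grade. Let $\Delta_{l,d}$ be the width of the term of stage $l$ and grade $d<s$, taken to be zero if there is none. Then
\[
\Delta_{l+1,d}\le2^{-\kappa/4}\Delta_{l,d}+2^{2\Lambda\kappa}\Delta_{l,d-1},
\]
and hence
\[
\Delta_{t,d}\le\binom td\,2^{2\Lambda\kappa d}\,2^{-\kappa(t-d)/4}\,D
\le2^{\,t+2\Lambda\kappa s-\kappa(t-s)/4+\kappa s}
=2^{\,16\Lambda s-(2\Lambda-5/4)\kappa s}<1 .
\]
Widths are integers, so nothing is left at stage $t$. Thus $XY$ is the sum of the pieces set aside and the values of the retired terms.

Fewer than $D_0$ inner indices were set aside for each of the $ts$ pairs of stage and grade. They give the first sum in \eqref{eqn:merge}. Now consider a term retired at stage $l$. Its value at $(\vec p,i,j)$ is a sum of products of an entry of $A_{p_1,\dots,p_l}$ and an entry of $B_{p_1,\dots,p_l}$. Which entries are used depends only on $p_{l+1},\dots,p_t$, $i$, and $j$. By (T1), split each entry of $A$ into parts indexed by the sets $\sigma\subseteq[l]$ of size $s$, where part $\sigma$ ignores the coordinates in $\sigma$. When everything outside $\sigma$ is fixed, this part is a constant, and by (T2) the entry of $B$ belongs to $\cC^{\otimes s}$. Let $c_\sigma$ be the sum of all such products over all retired terms.
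\end{proof}

\head{Remark.} Take $\kappa=24$ and let $s$ be a small constant times $\log n$. The second sum in \eqref{eqn:merge} then lies in a fixed space of dimension at most $\binom ts2^{-24s}n_1n_2\le4^{-s}n_1n_2$. So, for an absolute constant $\eps>0$, every entry of an $n\times n^\eps$ by $n^\eps\times n$ product is a sum of $O(\log^2n)$ products of linear forms and a fixed linear function of $O(n^{2-\eps})$ stored numbers. This is unconditional. All the difficulty of a query lies in evaluating that linear function.

\subsection{Proof of Theorem~\ref{thm:converse}}

Put $\gamma=1/(4\Lambda)$, $\beta=1/(200\Lambda^2)$, and $\eps=\beta/3$. Given $\delta>0$, choose the constants $s=\lceil1/\delta\rceil$, $t=16\Lambda s$, and $\eta=\delta/2$. Let $\kappa=\lfloor(\beta\log m)/s\rfloor$. Then $2^{\kappa s}=\Theta(m^\beta)$, and by \eqref{eqn:sizes},
\[
|\cP|^t\le2^{48\Lambda^2\kappa s}\le m^{1/4}.
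\]
Apply Lemma~\ref{lmm:wedge} with $\lambda=2^{\kappa s}/6$, at a cost of $O(m^{2-\beta})$ space. Work modulo an odd prime between $m^2$ and $2m^2$. Pad the outer dimensions to suitable $n_1,n_2=O(m)$ and apply Lemma~\ref{lmm:merge}.

\head{Structure.} Tabulate all the values $x_k(\vec p,i)$ and $y_k(\vec p,j)$. This takes $O(D_0|\cP|^tm)=O(m^{3/2})$ space.

For every $\sigma$ and every choice of $i$, $j$, and $(p_l)_{l\notin\sigma}$, represent $c_\sigma$ as in \eqref{eqn:cube} by a function $f$ on $Z^s=\{0,1\}^d$, where $d=2\Lambda\kappa s$. Write the values of $f$ as $O(\log m)$-bit integers. For each bit position, store the set of points at which that bit is $1$ in the assumed structure for partial match counting. There are at most $2^tn_1n_2/|\cP|^s$ functions $f$. Since $2^{(1+\gamma)d}=|Z|^s2^{\kappa s/2}$ and $|\cP|^s=|Z|^s2^{\kappa s}$, the total space is
\[
O\big(m^2\,2^{-\kappa s/2}\log m\big)=O(m^{2-\eps}).
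\]

\head{Query.} We evaluate \eqref{eqn:merge}. The first sum has $O(4^\kappa)=O(m^{2\beta/s})=O(m^{\delta/2})$ terms. The second has $O(1)$ terms. Each of these is a sum of some $f$ over a subcube of $\{0,1\}^d$, which takes one counting query per bit position. As $2^d\le m$, the query time is $\tO(m^{\delta/2}+2^{\eta d})=O(m^\delta)$. \qed

\appendix

\section*{Appendix}

\section{Proof of Theorem~\ref{thm:omega}} \label{app:omega}

Let $\mm{a,b,c}$ be the real tensor of multiplying an $a\times b$ matrix by a $b\times c$ matrix. We use two known results.
\begin{itemize}
\item (Strassen \cite{s88}.) A {\em spectral point} is a map $\varphi$ from tensors to nonnegative reals that is additive under direct sums, multiplicative under tensor products, monotone under restriction, and has $\varphi(\mm{1,1,1})=1$. Every spectral point satisfies $\varphi(\mm{a,b,c})=a^{\theta_1}b^{\theta_2}c^{\theta_3}$ for some $\theta_1,\theta_2,\theta_3\in[0,1]$. The asymptotic rank of a tensor is its maximum value at a spectral point. In particular, for an integer $K\ge1$, $\omega(1,1,K)$ is the maximum of $\theta_1+\theta_2+K\theta_3$.
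\item (Lotti and Romani \cite{lr83}.) $\omega(1,1,K)-K$ tends to $1$ as $K\to\infty$. Hence, for every $\eta>0$, there are integers $a\ge2$ and $c$ such that $\mm{a,a,c}$ has rank $R\le a^{1+\eta}c$.
\end{itemize}

Fix a spectral point and write $\theta=\theta_3$. Fix $\eta>0$ and a decomposition
\[
\mm{a,a,c}=\sum_{p=1}^Ru_p\otimes v_p\otimes w_p
\]
as above, where the $u_p$ are linear forms in the $a\times a$ matrix. Let $U$ be the $R\times a^2$ matrix with rows $u_p$. Lemma~\ref{lmm:amplify} holds with $\alpha=\eps/4$ for every $\delta>0$, so $(\frac2\alpha\log a,\,0)$ is attainable for $U$. Thus, for every $\beta>0$, some $U^{\otimes k}$ has an $(S,T)$-factorization $AB$ with $S=a^{2k/\alpha}2^{\beta k}$ and $T=2^{\beta k}$.

Take the $k$-th tensor power of the decomposition. Replace each of its $R^k$ first factors by its expansion in the rows of $B$, and group the summands by those rows. If column $i$ of $A$ has $n_i\ge1$ nonzero entries, the $i$-th group is a restriction of $\mm{1,1,n_i}$. So $\mm{a^k,a^k,c^k}$ is a restriction of $\bigoplus_i\mm{1,1,n_i}$, where there are at most $S$ summands and $\sum_in_i\le TR^k$. By concavity,
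\[
\big(a^{\theta_1+\theta_2}c^\theta\big)^k\le\sum_in_i^\theta\le S^{1-\theta}(TR^k)^\theta\le2^{\beta k}\big(a^{(2/\alpha)(1-\theta)}\,a^{(1+\eta)\theta}\,c^\theta\big)^k .
\]
Take $k$-th roots and cancel $c^\theta$. Letting first $\beta$ and then $\eta$ tend to zero gives
\[
\theta_1+\theta_2\le(2/\alpha)(1-\theta)+\theta .
\]
For $K=\lceil8/\eps\rceil$ we have $2/\alpha\le K+1$, and therefore
\[
\theta_1+\theta_2+K\theta\le(K+1)(1-\theta)+(K+1)\theta=K+1 .
\]
This holds at every spectral point, so $\omega(1,1,K)\le K+1$. The reverse inequality follows from the size of the output. \qed

\end{document}
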